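\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\DL}{\mathrm{DL}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ann}{Ann}

\title[Conditional ED degrees and linear spaces in data loci]{Conditional Euclidean distance degrees\\ and linear spaces in data loci}
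\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco, Gustafsson and Sodomaco computed the product of the conditional ED degree of a projective variety $X$ given a subvariety $Z$ with the degree of the ED data locus. We separate the two factors. For a smooth complete intersection other than a quadric and a general metric, we prove that the conditional ED degree is one for all proper subvarieties at once. This gives the degree of every proper data locus. For an arbitrary variety the same holds one subvariety at a time, and it can fail uniformly. For a smooth hypersurface and any transversal metric, we compute the conditional ED degree from a linear space contained in the data locus, and we determine all exceptions on a quadric.
\end{abstract}

\maketitle

\section{Introduction}

The Euclidean Distance (ED) degree of a variety counts the critical points of the squared distance from a general data point \cite{DHOST}. Asking for a critical point on a prescribed subvariety puts algebraic conditions on the data. The resulting data loci were studied in \cite{HR,DGS}, and they include the Kalman varieties of matrices and tensors \cite{OS,SSV}.

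Let $V=\C^{N+1}$ carry a nondegenerate quadratic form $q$, which we call the {\em metric}, with bilinear form $\langle\,,\rangle$ and isotropic quadric $Q\subset\PP^N$. Let $Z\subset X\subsetneq\PP^N$ be irreducible varieties of dimensions $d$ and $n$, with $Z\not\subset X_{\rm sing}$, and put $c=N-n$. The {\em ED data locus} $\DL_{X|Z}\subset\PP^N$ is the closure of the set of $[u]$ such that $x\mapsto q(u-x)$, restricted to the smooth part of the cone over $X$, has a critical point over $Z$. The {\em conditional ED degree} $\EDD(X|Z)$ is the number of these critical points for a general $[u]\in\DL_{X|Z}$. Di Rocco, Gustafsson and Sodomaco proved in \cite[Theorem 1.5]{DGS} that
\begin{equation}\label{eq: product}
\EDD(X|Z)\deg(\DL_{X|Z})=\sum_{i=0}^d\delta_i(X,Z)\,,
\end{equation}
where the $\delta_i(X,Z)$ are the multidegrees of the relative conormal variety. They assume a condition called ED regularity, and the diagonal condition recalled in Section \ref{sec: prelim}. In \cite[Theorem 1.6]{DGS} they evaluate the product when $Z$ is smooth and $X$ is a generic complete intersection.

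Formula \eqref{eq: product} gives the degree of the data locus only once $\EDD(X|Z)$ is known. The expected value is one. This is established in \cite[\S8]{DGS} for some special classes of subvarieties, notably when $Z$ is cut on $X$ by generic equations. It can fail even if $X$ and $q$ are general.

\begin{example}\label{ex: intro}
Let $q=x_0^2+\cdots+x_3^2$, let $F=\mathrm{diag}(1,2,3,4)$, and let $X\subset\PP^3$ be the quadric $\langle x,Fx\rangle=0$. If $Z$ is the conic cut by $x_3=0$, then $\DL_{X|Z}$ is the plane $x_3=0$ and $\EDD(X|Z)=4$.

Now take $z=(2\sqrt{-1},\sqrt6,2\sqrt{-1},1)$. Then $\langle z,F^jz\rangle=0$ for $j=1,2,3$, so the line $Z$ spanned by $z$ and $Fz$ lies on $X$. Both $(1+aF)z$ and $(1+bF)z$ are critical for $u=(1+aF)(1+bF)z$. Here $\DL_{X|Z}$ is again a plane, and $\EDD(X|Z)=2$. The same constructions work for any diagonal $F$ with distinct nonzero entries.\hfill$\diamondsuit$
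\end{example}

In Section \ref{sec: prelim} we fix the pair $Z\subset X$ and vary the metric. A property holds for a {\em general metric} if it holds on a dense Zariski open set of quadratic forms. It then holds for almost all real inner products.

\begin{theorem}\label{thm: fixed}
Let $Z\subset X$ be as above, with arbitrary singularities.
\begin{enumerate}
\item If the diagonal condition holds, then $\DL_{X|Z}$ has codimension $n-d$ and \eqref{eq: product} holds. ED regularity is not needed.
\item If $Z\ne X$, then for a general metric
\[
\EDD(X|Z)=1\quad\text{and}\quad\deg(\DL_{X|Z})=\sum_{i=0}^d\delta_i(X,Z)\,.
\]
\end{enumerate}
\end{theorem}

The second part is a short dimension count, but the metrics it excludes depend on $Z$. It says nothing about subvarieties chosen after the metric, such as those of Example \ref{ex: intro}. Our main result treats all subvarieties simultaneously, whatever their degree or singularities.

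\begin{theorem}\label{thm: main}
Let $X\subset\PP^N$ be any smooth complete intersection of hypersurfaces of degrees $d_1,\ldots,d_c\ge2$, other than a quadric hypersurface. For a general metric, every irreducible subvariety $Z\subsetneq X$ satisfies
\[
\EDD(X|Z)=1\quad\text{and}\quad
\deg(\DL_{X|Z})=\deg(Z)\sum_{i_1+\cdots+i_c\le\dim Z}(d_1-1)^{i_1}\cdots(d_c-1)^{i_c}\,.
\]
\end{theorem}

This includes the setting of \cite[Theorem 1.6]{DGS}, where the metric is fixed and $X$ is generic; see Remark \ref{rmk: generic X}. The proof has two parts. In Section \ref{sec: linear} we show that $\EDD(X|Z)\ge2$ forces a positive-dimensional subvariety of $Z$ to have a linear data locus, apart from two degenerate alternatives. In Section \ref{sec: general} we show that a general metric excludes all three possibilities. For hypersurfaces, the first part gives an exact formula with no genericity assumption.

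\begin{theorem}\label{thm: hypersurface}
Let $X$ be a smooth hypersurface of degree $e\ge2$ transversal to $Q$, and let $Z\subset X$ be irreducible. For a general $[u]\in\DL_{X|Z}$, let $U\subset V$ be the span of $u$ and its critical points on $Z$. Then $\PP(U)\subset\DL_{X|Z}$. These critical points lie on a reduced hypersurface $Z_U$ of $\PP(U)$, contained in $Z$, along which the normal lines of $X$ lie in $\PP(U)$. Moreover $\deg(Z_U)\le e$ and
\[
\EDD(X|Z)=\deg(Z_U)\sum_{i=0}^{\dim Z_U}(e-1)^i\,.
\]
\end{theorem}

This settles the case left out of Theorem \ref{thm: main}.

\begin{corollary}\label{cor: quadric}
Let $X=\{\langle x,Fx\rangle=0\}$ be a smooth quadric transversal to $Q$, with $F$ self-adjoint, and let $Z\subset X$ be irreducible of dimension $d\ge1$. If $Z=X\cap\PP(U)$ for a sum $U$ of eigenspaces of $F$, then $\EDD(X|Z)=2(d+1)$. Otherwise $\EDD(X|Z)$ is the largest $m$ such that a general point of $Z$ lies on an $(m-1)$-plane of the form $\PP(\Span(z,Fz,\ldots,F^{m-1}z))$ contained in $Z$.
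\end{corollary}

Finally, in Section \ref{sec: scope} we show that the uniform statement of Theorem \ref{thm: main} fails for every smooth surface scroll.

Some related results should be mentioned. Di Rocco, Rose and Sodomaco prove birationality for a different kind of data loci, the higher-order distance loci of generic polynomial maps and of Veronese embeddings \cite{DRS}. For $Z=X$, the correction to \eqref{eq: product} when the diagonal condition fails is studied in \cite{AH,MRW}. The span of the critical points plays a role for tensors in \cite{DOT}. For varieties swept out by linear spaces see \cite{MT}, and see \cite{KS} for the fact that a one-parameter family covering a hypersurface several times forces it to be linear. Our starting point is the classical fact that a reduced hyperplane section of a connected curve spans a hyperplane in the span of the curve.

\section{Preliminaries on normal spaces and general metrics}\label{sec: prelim}

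We work over $\C$. Dimensions of subspaces of $V$ are vector space dimensions, and dimensions of subvarieties of $\PP^N$ are projective. We often use the same letter for a point of $\PP^N$ and a vector representing it. For $x\in X_{\rm sm}$, let $T_x\subset V$ be the tangent space to the cone over $X$, of dimension $n+1$, and put
\[
N_x=T_x^\perp\,,\qquad L_x=\C x+N_x\,.
\]
A vector $x$ is critical for $u$ if and only if $u-x\in N_x$. Hence $\DL_{X|Z}$ is the closure of the union of the spaces $\PP(L_x)$ for $x\in Z\cap X_{\rm sm}$.

The relative conormal variety $W_{X,Z}\subset\PP(V)\times\PP(V^*)$ is the closure of the set of pairs $(x,\eta)$ with $x\in Z\cap X_{\rm sm}$ and $\eta\in\Ann T_x$. It is irreducible of dimension $c+d-1$, and we write $W_X=W_{X,X}$. If $h,h'$ are the two hyperplane classes, then
\[
\delta_i(X,Z)=\int h^i(h')^{c+d-1-i}[W_{X,Z}]\,.
\]
These numbers are nonnegative, they vanish for $i>d$, and $\delta_d(X,Z)=\deg(Z)$.

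Let $A\colon V^*\to V$ be the inverse of the isomorphism defined by $q$, so that $N_x=A(\Ann T_x)$. A general metric corresponds to a general $A\in S^2V$. The {\em diagonal condition} says that $A\eta\notin\C x$ for all $(x,\eta)\in W_{X,Z}$. When $Z=X$ is smooth, it says that $X$ is transversal to $Q$.

We repeatedly use the following consequence of the theorem on fiber dimensions.

\begin{lemma}\label{lem: count}
Let $\sP$ be a constructible set. Suppose that each $t\in\sP$ imposes at least $r$ independent affine linear conditions on $q$, or on $A$, depending constructibly on $t$. For a general metric, the set of $t$ whose conditions are satisfied has dimension at most $\dim\sP-r$. It is empty if this number is negative.
\end{lemma}

For subspaces $B,B'$ of a vector space, the vanishing of a symmetric bilinear form on $B\times B'$ amounts to
\begin{equation}\label{eq: conditions}
\dim B\cdot\dim B'-\binom{\dim(B\cap B')}{2}
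\end{equation}
independent linear conditions.

\begin{proof}[Proof of Theorem \ref{thm: fixed}]
$(1)$ Let $P$ be the bundle of lines in $\sO(-1,0)\oplus\sO(0,-1)$ over $W_{X,Z}$. By the diagonal condition, $(x,\eta)\mapsto x+A\eta$ defines a morphism $P\to\PP^N$. Its image is $\DL_{X|Z}$, and it pulls $\sO(1)$ back to $\sO_P(1)$. The top self-intersection of this line bundle is
\[
\int\frac{[W_{X,Z}]}{(1-h)(1-h')}=\sum_{i=0}^d\delta_i(X,Z)>0\,.
\]
So the morphism is generically finite, and $\dim\DL_{X|Z}=c+d$. Its general fiber lies in the dense open set where $x\ne0$, $\eta\ne0$ and $[x]\in X_{\rm sm}$. The points of this fiber correspond to the critical points on $Z$, so the degree of the morphism is $\EDD(X|Z)$.

$(2)$ For $(x,\eta)\in W_X$, the relation $A\eta\in\C x$ imposes $N$ conditions on $A$. Since $\dim W_X=N-1$, a general metric satisfies the diagonal condition for $X$, and hence for all its subvarieties.

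The pairs of vectors $(x,\eta)$ with $[x]\in Z\cap X_{\rm sm}$ and $\eta\in\Ann T_x$ form a variety of dimension $c+d+1$. Two distinct critical points of one vector $u$ give two such pairs with $A(\eta'-\eta)=x-x'$ and $\eta\neq\eta'$. This equation imposes $N+1$ conditions on $A$. For a general metric, the vectors $u$ with two critical points on $Z$ therefore form a set of dimension at most
\[
2(c+d+1)-(N+1)=(c+d+1)-(n-d)\,.
\]
This is less than the dimension of the cone over $\DL_{X|Z}$. Thus $\EDD(X|Z)=1$, and $(1)$ gives the degree.
\end{proof}

\section{Linear spaces in ED data loci of complete intersections}\label{sec: linear}

In this section $X=V(f_1,\ldots,f_c)$ is a smooth complete intersection with $d_j=\deg f_j\ge2$. The metric is arbitrary, subject to $X$ being transversal to $Q$.

Put $g_0(x)=x$ and $a_0=1$. For $j\ge1$, put $g_j=\nabla f_j=A\,df_j$ and $a_j=d_j-1$. The maps $g_j$ embed $\sL=\bigoplus_{j=0}^c\sO_X(-a_j)$ as a subbundle of $V\otimes\sO_X$ with fibers $L_x$. Let $\widetilde Z$ be the normalization of $Z$, and let
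\[
\rho\colon E\to\widetilde Z
\]
be the bundle of lines in the pullback of $\sL$. The components of the tautological inclusion are sections $\lambda_j$ of the line bundles $M_j=\sO_E(1)\otimes\rho^*\sO(-a_j)$. Each $z_j=\lambda_jg_j$ is a $V$-valued section of $\sO_E(1)$, and
\[
\varphi=[z_0+\cdots+z_c]\colon E\to Y\coloneqq\DL_{X|Z}
\]
maps each fiber of $\rho$ isomorphically onto the corresponding $\PP(L_x)$. Since $\sL^\vee$ is ample, $\varphi$ is finite. Its degree is $k\coloneqq\EDD(X|Z)$. The top self-intersection of $\sO_E(1)$ is $\int_Z\prod_j(1-a_jh)^{-1}$. As in \cite[Theorem 1.6]{DGS}, but now for every irreducible $Z$, we get
\begin{equation}\label{eq: ci product}
\dim Y=c+d\,,\qquad k\deg(Y)=\deg(Z)\sum_{i_1+\cdots+i_c\le d}(d_1-1)^{i_1}\cdots(d_c-1)^{i_c}\,.
\end{equation}

Choose a smooth dense open set $Y^\circ\subset Y$ over which $\varphi$ is \'etale, such that $E^\circ=\varphi^{-1}(Y^\circ)$ lies over $Z_{\rm sm}$ and no $\lambda_j$ vanishes on $E^\circ$. Over a small connected analytic open set $\Omega\subset Y^\circ$, the cover has sections $p_1,\ldots,p_k$, which we call {\em sheets}. We write $x_i(u)=\rho(p_i(u))$.

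\begin{lemma}\label{lem: level}
Let $I\subset\{1,\ldots,k\}$ be nonempty and put $U(u)=\sum_{i\in I}L_{x_i(u)}$. Suppose that, for general $u\in\Omega$ and all $i\in I$, this space is constant along the germ of $\PP(L_{x_i(u)})$ at $u$. Then, for general $u$, the set $\Omega$ contains a connected neighborhood $\Omega'$ of $u$ in $\PP(U(u))$ with the following property. For each $i\in I$, the Zariski closure $Z_i\subset Z$ of $x_i(\Omega')$ is irreducible, and
\[
\DL_{X|Z_i}=\PP(U(u))\,,\qquad\dim Z_i=\dim U(u)-c-1\,.
\]
\end{lemma}
\begin{proof}
Near a general $u$, the map $u'\mapsto U(u')$ is a holomorphic map of constant rank to a Grassmannian. Its level set $\Omega'$ through $u$ is a manifold, and it lies in $\PP(U(u))$ because $u'\in U(u')$. It contains the germs of the spaces $\PP(L_{x_i(u)})$, which span $\PP(U(u))$. Comparing tangent spaces shows that $\Omega'$ is open in $\PP(U(u))$ near $u$.

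The spaces $\PP(L_x)$ with $x\in x_i(\Omega')$ lie in $\PP(U(u))$ and cover $\Omega'$. This gives the data locus of $Z_i$, and \eqref{eq: ci product} gives its dimension.
\end{proof}

To verify the hypothesis of Lemma \ref{lem: level}, we follow the sheets along lines. Let $\pi\colon E\to\widetilde Y$ be the lift of $\varphi$ to the normalization of $Y$, and put
\[
G=E\times_{\widetilde Y}E\,.
\]
We use Chevalley's criterion \cite[14.4.4]{EGA}: a finite morphism onto a normal variety is universally open if every irreducible component of its source dominates the target. It applies to $\pi$, so every irreducible component of $G$ dominates $E$. Since $E$ is normal, it then applies to the first projection of any union $H$ of components of $G$.

The lines contained in fibers of $\rho$ form an irreducible family, and $\ell$ will always denote one of them. Let $H_\ell$ be the reduced preimage of $\ell$ in $H$ under the first projection. It is a projective curve whose components all dominate $\ell$. We pull back $z_j$, $\lambda_j$ and $M_j$ to it by the {\em second} projection. The two pullbacks of $\sO_E(1)$ agree, because this bundle comes from $Y$.

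\begin{lemma}\label{lem: constant}
Let $p\in\ell\cap E^\circ$, and let $t$ be a nonzero linear form on $\ell$ vanishing at $p$. Let $D$ be a connected union of components of $G_\ell$. If $\omega\in V^*$ vanishes on $L_{\rho(p')}$ for every $(p,p')\in D$, then each function $\omega(z_j)/t$ is constant on $D$.
\end{lemma}
\begin{proof}
The zeros of $t$ on $D$ are the points over $p$. At these points $D\to\ell$ is \'etale and $\omega(z_j)$ vanishes. So the quotient is a regular function on a connected reduced projective curve.
\end{proof}

\subsection{Hypersurfaces and quadrics}

\begin{proof}[Proof of Theorem \ref{thm: hypersurface}]
Here $c=1$ and $L_{x_i(u)}=\Span(u,x_i(u))$. Let $\ell$ be the fiber of $\rho$ over a general $x\in Z$, let $p\in\ell$ be general, and put $u=\varphi(p)$. Let $\omega$ vanish on $U=\sum_{i=1}^kL_{x_i(u)}$. We claim that $\omega(z_0)=\omega(z_1)=0$ on every component $D$ of $G_\ell$. This is clear on the diagonal, so let $D$ be another component.

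By Lemma \ref{lem: constant}, $\omega(z_0)=\kappa t$ on $D$ for some $\kappa\in\C$. Since $z_0+z_1\in L_x$, also $\omega(z_1)=-\kappa t$. If $\lambda_0$ or $\lambda_1$ has a zero on $D$, this zero is not over $p$, and so $\kappa=0$.

Otherwise $M_0$ and $M_1$ have degree zero on $D$. As $\sO_E(1)$ has positive degree, we get $e=2$, and $\lambda=\lambda_1/\lambda_0$ is constant on $D$. Write $\nabla f_1(x)=Fx$. Since $p$ is general, $1+\lambda F$ is invertible, and $z_0=(1+\lambda F)^{-1}(z_0+z_1)$ on $D$. Over the point of $\ell$ mapping to $[(1+\lambda F)x]$, the vector $z_0$ is proportional to $x$, so $\omega(z_0)=0$. This point is not $p$, because $D$ does not meet the diagonal over $p$. Again $\kappa=0$.

The claim shows that $U$ is constant along $\ell$ near $p$. So Lemma \ref{lem: level} applies to $I=\{1,\ldots,k\}$. Let $Z_U$ be the union of the resulting hypersurfaces $Z_i$ of $\PP(U)$. A general point of $\Omega'$ has exactly $k$ critical points on $Z$, and all of them lie on $Z_U$. None lies on two components of $Z_U$, since their intersection has a data locus of smaller dimension. Applying \eqref{eq: ci product} to each component gives the formula for $k$.

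If $f_1|_U\neq0$, then $\deg(Z_U)\le e$. Suppose that $f_1|_U=0$. Then $\nabla f_1$ does not map $U$ into $U$, since the induced endomorphism of $\PP(U)\subset X$ would have a fixed point, contrary to transversality. Hence $\omega(\nabla f_1)|_U\ne0$ for some $\omega\in\Ann U$. This form has degree $e-1$ and vanishes on $Z_U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: quadric}]
Transversality says that no eigenvector of $F$ lies on $X$, so $F$ has distinct eigenvalues. If $Z=X\cap\PP(U)$ with $FU=U$, then $\DL_{X|Z}=\PP(U)$ and \eqref{eq: ci product} gives $k=2(d+1)$.

Now take $U$ and $Z_U$ from Theorem \ref{thm: hypersurface}. If $\deg(Z_U)=2$, then $Z_U$ spans $U$, so $FU=U$. There are finitely many invariant subspaces. Hence $\DL_{X|Z}=\PP(U)$ and $Z=X\cap\PP(U)$.

Otherwise $Z_U$ is a hyperplane in $\PP(U)$ and $\dim U=k+1$. Put $K_m(z)=\Span(z,\ldots,F^{m-1}z)$. The critical vectors $x_1,\ldots,x_k$ of a general $u$ satisfy $u=(1+t_iF)x_i$, where the $t_i$ are nonzero and the operators $1+t_iF$ are invertible. The $t_i$ are therefore distinct. For $z=\prod_i(1+t_iF)^{-1}u$, the $x_i$ span $K_k(z)$ and $U=K_{k+1}(z)$. Thus $Z_U=\PP(K_k(z))$ is a $(k-1)$-plane of the required form.

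Conversely, suppose that $(m-1)$-planes $\PP(K_m(z))\subset Z$ cover a dense subset of $Z$. Up to scale, a general vector in $K_{m+1}(z)$ has the form $\prod_{i=1}^m(1+t_iF)z$. It has $m$ distinct critical points on $Z$, obtained by omitting one factor. Such points are dense in $\DL_{X|Z}$, so $k\ge m$.
\end{proof}

\subsection{Arbitrary codimension}

We call a pair of distinct points $x,x'\in X$ a {\em bottleneck} if $x'\in L_x$ and $x\in L_{x'}$; compare \cite{DEW}. If all $d_j$ equal $2$, we write $\nabla f_j(x)=F_jx$.

\begin{proposition}\label{prop: alternatives}
Suppose that $X$ is not a quadric hypersurface and that $\EDD(X|Z)\ge2$. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] $Z$ contains an irreducible subvariety of positive dimension whose data locus is a linear space.
\item[(B)] A general point of $Z$ belongs to a bottleneck.
\item[(C)] All $d_j$ equal $2$, and $F_1F_2x=F_2F_1x$ for some $x\in X$.
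\end{enumerate}
\end{proposition}
\begin{proof}
Call a union $H$ of irreducible components of $G$ {\em linked} if it contains the diagonal $\Delta$ and $H_\ell$ is connected for general $\ell$. A union of linked sets is linked. Let $H$ be the largest one.

\smallskip
{\em Step 1: $H$ defines an equivalence relation on the sheets.}
Let $H^{(2)}$ be the set of triples $(p,p',p'')$ with $(p,p'),(p',p'')\in H$. The map $H^{(2)}\to H$ forgetting $p''$ is finite and universally open. So every component of $H^{(2)}$ dominates $E$, and the image $H\circ H\subset G$ obtained by forgetting $p'$ is a union of components of $G$.

For general $\ell$, the map $H^{(2)}_\ell\to H_\ell$ is open and closed, and its target is connected. Every connected component of $H^{(2)}_\ell$ therefore surjects onto $H_\ell$. In particular it meets the locus $p'=p$, which is a copy of the connected curve $H_\ell$. Hence $H^{(2)}_\ell$ is connected, so $H\circ H$ is linked and $H\circ H=H$.

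Thus $H$ is reflexive and transitive on a general fiber of $\varphi$. All points of this fiber have the same number of successors, namely the degree of $H\to E$. If $(p,p')\in H$, the successors of $p'$ are among those of $p$, so the two sets coincide and $(p',p)\in H$.

\smallskip
{\em Step 2: if $H\neq\Delta$, then {\rm(A)} or {\rm(B)} holds.}
For $p\in E^\circ$, put
\[
U(p)=\sum_{(p,p')\in H}L_{\rho(p')}\,.
\]
This space is spanned by the vectors $z_j(p')$. Let $\ell$ be general, let $p\in\ell\cap E^\circ$, and let $\omega\in\Ann U(p)$. By Lemma \ref{lem: constant}, each $\omega(z_j)/t$ is constant on $H_\ell$. It vanishes on the diagonal, so it is zero. It follows that $U$ is constant on $\ell\cap E^\circ$, and hence generically constant on a general fiber of $\rho$.

Let $I$ be the equivalence class of the first sheet. We may assume that $2\in I$. Since $U(p_i(u))$ is the same space for all $i\in I$, Lemma \ref{lem: level} applies. If $\dim Z_1>0$, we have (A). Otherwise $L_{x_1(u)}=L_{x_2(u)}$. The points $x_1(u)$ and $x_2(u)$ are distinct because $\varphi$ is injective on fibers of $\rho$, so we have (B).

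\smallskip
From now on, assume that $H=\Delta$.

\smallskip
{\em Step 3: $\pi$ is a local isomorphism at every point of a general $\ell$.}
Let $G'\ne\Delta$ be a component of $G$, and suppose that $G'_\ell$ meets $\Delta$ for general $\ell$. The total space of the family of curves $G'_\ell$ is a $\PP^{c-1}$-bundle over $G'$, so its Stein factorization over the space of lines is irreducible. The connected components that meet $\Delta$ form a closed subset of the Stein factorization. This subset dominates the space of lines, so it is everything. Then $\Delta\cup G'$ is linked, a contradiction.

Hence, for general $\ell$ and every $p\in\ell$, the only component of $G$ through $(p,p)$ is $\Delta$. So $\pi$ is injective near $p$. Since $\pi$ is finite and $\widetilde Y$ is normal, $\pi$ is a local analytic isomorphism at $p$. In particular, $\widetilde Y$ is smooth along $\pi(\ell)$.

\smallskip
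{\em Step 4: the motion of the other sheets.}
Let $u\in\Omega$ be general, put $x=x_1(u)$, and let $\ell$ be a general line through $p_1(u)$. Let $\Gamma$ be the normalization of the component of $G_\ell$ through $(p_1(u),p_2(u))$, with projections $\gamma_1,\gamma_2\colon\Gamma\to E$. The relative Euler sequence and Step 3 give maps of vector bundles on the whole of $\Gamma$:
\begin{equation}\label{eq: normal map}
\bigoplus_{j=0}^c\gamma_2^*M_j\longrightarrow\gamma_2^*T_{E/\widetilde Z}\xrightarrow{\,d\pi\,}(\pi\gamma_2)^*T_{\widetilde Y}\cong\gamma_1^*T_E\xrightarrow{\,d\rho\,}T_{Z,x}\otimes\sO_\Gamma\,.
\end{equation}
The last bundle is trivial. So the composite vanishes on every summand $M_j$ of positive degree on $\Gamma$. At $u$, the summand $M_j$ gives the tangent direction $g_j(x_2(u))$, and this vanishing means that $g_j(x_2(u))\in L_{x_1(u)}$.

Each $M_j$ has nonnegative degree on $\Gamma$, because $\lambda_j$ is not identically zero there. Suppose that some $d_j\ge3$. Then $\deg M_0>0$, since $\deg M_0=0$ would give $\deg M_j=(1-a_j)\deg\gamma_2^*\sO_E(1)<0$. Thus $x_2(u)\in L_{x_1(u)}$. Exchanging the two sheets gives (B).

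Suppose that all $d_j$ equal $2$, so that $c\ge2$ and all the $M_j$ coincide. If their degree on $\Gamma$ is positive, then $L_{x_2(u)}=L_{x_1(u)}$ and (B) holds. If it is zero, then $[\lambda_0:\cdots:\lambda_c]$ is constant on $\Gamma$.

\smallskip
{\em Step 5: intersections of quadrics.}
Assume that all $d_j$ equal $2$ and that (B) fails. Put $F_\mu=\mu_0+\sum_{j\ge1}\mu_jF_j$ for $\mu\in\C^{c+1}$. Then $E=\widetilde Z\times\PP^c$ and $\varphi(x,\mu)=[F_\mu x]$. Write $p_1=(x_1,\nu)$ and $p_2=(x_2,\lambda)$, with $\nu_0=\lambda_0=1$. At a general point, $F_\nu$ and $F_\lambda$ are invertible. By Step 4, $\lambda$ is constant when $u$ moves with $x_1$ fixed, and $\nu$ is constant when $u$ moves with $x_2$ fixed.

Fix a general $x_1=x$, and hence $\lambda$, and let $\nu$ vary. Then $x_2=F_\lambda^{-1}F_\nu x$. Moving $\lambda$ in the direction $\mu$ with $x_2$ fixed changes $u$ with velocity $F_\mu x_2$ and does not change $\nu$. So it changes $x_1$ with velocity
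\[
F_\nu^{-1}F_\mu F_\lambda^{-1}F_\nu x\pmod{\C x}\,.
\]
This vector is the image under \eqref{eq: normal map} of the global section $(\mu_j\lambda_0)_j$. It is therefore constant along general lines $\ell$, that is, independent of $\nu$. It is a rational function of $\nu$, and evaluating at $\nu=\lambda$ shows that it equals $F_\lambda^{-1}F_\mu x$ modulo $\C x$.

With $P_\mu=F_\lambda^{-1}F_\mu$, this says that $(P_\mu P_\nu-P_\nu P_\mu)x\in\C P_\nu x$ for general $\mu$ and $\nu$. Exchanging $\mu$ and $\nu$, the same vector lies in $\C P_\mu x$. As $P_\mu x$ and $P_\nu x$ are independent, it is zero. By bilinearity,
\[
(F_1F_\lambda^{-1}F_2-F_2F_\lambda^{-1}F_1)\,x=0\,.
\]
Among the $\lambda$ with $F_\lambda$ invertible, those for which this equation has a solution on the projective variety $X$ form a Zariski closed set. This set is dense, because $p_2(u)$ is a general point of $E$. So it contains $\lambda=(1,0,\ldots,0)$, which gives (C).
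\end{proof}

\section{Complete intersections with a general metric}\label{sec: general}

Throughout this section, $X$ is as in Theorem \ref{thm: main}. The spaces $\Ann T_x$ form the bundle $\bigoplus_j\sO_X(1-d_j)$, whose dual is ample. Hence
\begin{equation}\label{eq: finite}
\text{the projection $W_X\to\PP(V^*)$ is finite.}
\end{equation}
We first exclude alternatives (B) and (C). If all $d_j$ equal $2$, a general quadric containing $X$ is smooth by Bertini's theorem, and we choose $f_1$ to be such a quadric.

\begin{lemma}\label{lem: BC}
For a general metric, $X$ has finitely many bottlenecks and {\rm(C)} fails.
\end{lemma}
\begin{proof}
A bottleneck gives points $(x,\eta),(x',\eta')\in W_X$ with $A\eta,A\eta'\in\Pi\coloneqq\Span(x,x')$. Equivalently, the form $A$ vanishes on $\Span(\eta,\eta')\times\Ann\Pi$. The variety $W_X\times W_X$ is irreducible of dimension $2N-2$.

If $\eta,\eta'$ are independent, \eqref{eq: conditions} gives $2N-2$ conditions, unless both lie in $\Ann\Pi$. In that case there are $2N-3$ conditions, and the two points lie in a proper closed subset of $W_X\times W_X$. If $\eta,\eta'$ are dependent, there are $N-1$ conditions, and such pairs of points form a set of dimension at most $N-1$ by \eqref{eq: finite}. In all cases Lemma \ref{lem: count} gives finitely many solutions.

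For (C), write $df_j(x)=S_jx$, so that $F_j=AS_j$. Fix $x\in X$. The covectors $\eta_1=S_1x$ and $\eta_2=S_2x$ are independent, and the equation in (C) reads $S_1A\eta_2-S_2A\eta_1=0$. Among symmetric $A$ with $A\eta_1=0$, the vector $A\eta_2$ is arbitrary in $\ker\eta_1$. Since $S_1$ is invertible, the equation imposes at least $N>n$ conditions on $A$.
\end{proof}

Alternative (A) requires two lemmas that do not involve the metric. For $Z\subset X$, put
\[
T(Z)=\bigcap_{x\in Z}T_x\,.
\]

\begin{lemma}\label{lem: polar}
Let $Z\subset X$ be irreducible, and let $B\subset T(Z)$ be a subspace of dimension $j$. Then $\dim Z\le n-j+1$. If $Z\not\subset\PP(B)$, then $\dim Z\le n-j$.
\end{lemma}
\begin{proof}
By \eqref{eq: finite}, $W_{X,Z}$ maps finitely into $\PP(\Ann B)$. So $c+\dim Z-1\le N-j$. If equality holds, this map is surjective. If moreover $Z\not\subset\PP(B)$, a general hyperplane containing $\PP(B)$ is then tangent to $Z$ at a smooth point outside $\PP(B)$. This contradicts Bertini's theorem.
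\end{proof}

In particular $T(X)=0$. The next lemma uses that $X$ is not a quadric.

\begin{lemma}\label{lem: pairs}
\leavevmode
\begin{enumerate}
\item The pairs of points lying on a common irreducible curve $Z\subset X$ with $\dim T(Z)=n$ form a set of dimension at most $n$.
\item If $n\ge3$, the pairs of distinct points $x,x'\in X$ with $x\in T_{x'}$ and $x'\in T_x$ form a set of dimension at most $2n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Let $Z$ be such a curve and put $T=T(Z)$. By Lemma \ref{lem: polar}, $Z$ lies in $\PP(T)$ and is an irreducible component of $\{x\in X\mid T\subset T_x\}$. So these curves form a bounded family. After stratifying, it suffices to treat a smooth projective family $\mathcal C\to S$ of their normalizations, with $S$ smooth and irreducible. Let $X_0$ be the closure of the image of $\mathcal C\to X$.

Let $\sT$ be the bundle on $X$ with fibers $T_x$. A tangent vector to $S$ gives a section of the normal sheaf of the corresponding map $\widetilde Z\to X$. Since $Z\subset\PP(T)$, this sheaf maps to the line bundle $(\sT|_{\widetilde Z}/T)(1)$, whose degree is
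\[
\Big(1-\sum_{j=1}^c(d_j-1)\Big)\deg(Z)<0\,.
\]
The image of the section is therefore zero. So the differential of $\mathcal C\to X$ along $\widetilde Z$ takes values in directions tangent to $\PP(T)$.

By generic smoothness, for a general member $Z$ and a general $x\in Z$, the tangent space $B_x$ to the cone over $X_0$ lies in $T(Z)$. Hence $B_x\subset T_{x'}$ for all $x'\in Z$. As $\dim B_x=\dim X_0+1$, Lemma \ref{lem: polar} confines $x'$ to a set of dimension at most $n-\dim X_0$ that depends only on $x\in X_0$.

$(2)$ For every $x$, the possible $x'$ form a set of dimension at most $n-1$, by Lemma \ref{lem: polar}. It suffices to improve this to $n-2$ for general $x$.

By \eqref{eq: finite}, every hyperplane section of $X$ has finitely many singular points. It is a complete intersection of dimension at least two, so it is normal and connected, hence integral. It spans its hyperplane because all $d_j\ge2$. If $c\ge2$, it follows that $X\cap\PP(T_x)$ has dimension at most $n-2$.

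Let $c=1$, so that $f=f_1$ has degree $e\ge3$. The condition $x\in T_{x'}$ says that the directional derivative $\partial_xf$ vanishes at $x'$. If this holds on all of the integral hypersurface $X\cap\PP(T_x)$ of degree $e$, then $\partial_xf$ vanishes on $T_x$. Then $f|_{T_x}$ has multiplicity $e\ge3$ at $x$, so the second fundamental form of $X$ vanishes at $x$. This does not happen at a general point.
\end{proof}

\begin{proposition}\label{prop: no linear}
For a general metric, no irreducible $Z\subset X$ with $0<\dim Z<n$ has a linear data locus.
\end{proposition}
\begin{proof}
Suppose that such a $Z$ exists for a Zariski dense set of transversal metrics. For each of them, choose $Z$ of minimal dimension $d\ge1$. Write $\DL_{X|Z}=\PP(U)$, so that $\dim U=c+d+1$. Let $\Sigma\subset U$ be the span of $Z$, and put
\[
C=U^\perp,\qquad\varepsilon=\dim C=n-d\ge1,\qquad m=\dim\Sigma,\qquad\sigma=\dim(\Sigma\cap C)\,.
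\]
Since $N_x\subset U$ for $x\in Z$, we have $C\subset T(Z)$. By Lemma \ref{lem: polar}, $\dim T(Z)$ is $\varepsilon$ or $\varepsilon+1$. Passing to a smaller dense set of metrics, we may assume that $d$, $m$, $\sigma$ and $\dim T(Z)$ do not depend on the metric. Lemma \ref{lem: count} applies to general metrics in this set.

\smallskip
{\em Step 1: $T(Z)=C$.}
Otherwise $T(Z)^\perp$ is a hyperplane of $U$. It contains every $N_x$ with $x\in Z$, so it does not contain $\Sigma$. If $d\ge2$, a component of $Z\cap\PP(T(Z)^\perp)$ has data locus $\PP(T(Z)^\perp)$ by \eqref{eq: ci product}, contrary to minimality. Thus $d=1$ and $\dim T(Z)=n$.

For general $x,x'\in Z$ we have $T(Z)=T_x\cap T_{x'}$. Some point $w$ of the line joining $x$ and $x'$ lies in $\PP(T(Z)^\perp)$. By Lemma \ref{lem: pairs}(1), all triples $(x,x',w)$ of this kind lie in a set of dimension at most $n+1$ that is independent of the metric. The equation $\langle w,T_x\cap T_{x'}\rangle=0$ imposes $n$ conditions on $q$. So a general metric admits at most a one-dimensional set of triples. But $Z$ supplies a two-dimensional set.

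\smallskip
{\em Step 2: if $\sigma<m$, then $m\ge d+2$, and $Z$ is an irreducible component of $X\cap\PP(\Sigma)$ and a cone with vertex $\PP(\Sigma\cap C)$, possibly empty.}
If $Z$ were linear, then $\Sigma\subset T(Z)=C$. So $m\ge d+2$.

Let $R=U\cap C$ be the radical of $q|_U$, and let $r=\dim(N_x\cap R)$ for general $x\in Z$. Suppose that $r\ge1$. By \eqref{eq: finite}, $\dim R\ge d+r$. The nondegenerate space $U/R$ then has dimension at most $c-r+1$, and the image of $N_x$ in it has dimension $c-r$. The tangent space to the cone over $Z$ is orthogonal to $N_x$, so its image in $U/R$ has dimension at most one. Thus the cone over $Z$ maps into a line of $U/R$. Since $\Sigma\not\subset R$, we get $\Sigma\subset R+\C x\subset T_x$ for general $x\in Z$. This gives $\Sigma\subset T(Z)=C$, a contradiction.

Hence $N_x\cap C=0$, that is, $T_x+U=V$. So $X$ meets $\PP(U)$ transversally at a general point of $Z$. Comparing dimensions, $Z$ is a component of $X\cap\PP(U)$, and its cone has tangent space $T_x\cap U$. All these tangent spaces contain $R$, so the cone is invariant under translation by $R$. In particular $R=\Sigma\cap C$.

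\smallskip
{\em Step 3: counting bases of $\Sigma$.}
Choose points $x_1,\ldots,x_m\in Z$ spanning $\Sigma$ as follows. If $\sigma<m$, take the first $\sigma$ general in the vertex and the others general in $Z$. If $\sigma=m$, take all of them general in $Z$. In both cases
\begin{equation}\label{eq: tuples}
C\subset T_{x_i}\ \text{ for all $i$},\qquad C\cap\Span(x_1,\ldots,x_m)=\Span(x_1,\ldots,x_\sigma)\,.
\end{equation}
The points determine $C$ up to finitely many choices, without reference to the metric:
\begin{itemize}
\item If $\sigma<m$ or $m=d+1$, then $C=T(Z')$ for a $d$-dimensional irreducible component $Z'$ of $X\cap\PP(\Span(x_1,\ldots,x_m))$.
\item If $\sigma=m\ge d+2$, then $C=\bigcap_iT_{x_i}$. Indeed $\dim T_{x_1}=\varepsilon+d+1$, and each further general point of $Z$ lowers the dimension of the intersection until it reaches $T(Z)$.
\end{itemize}

Let $\sP$ be the constructible set of all $(x_1,\ldots,x_m,C)$, with the $x_i$ independent points of $X$ and $\dim C=\varepsilon$, that satisfy \eqref{eq: tuples} and the relevant one of these two conditions. Given $x_1,\ldots,x_i$, Lemma \ref{lem: polar} leaves at most $n-\min\{i,\sigma\}$ parameters for $x_{i+1}$. Therefore
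\begin{equation}\label{eq: dim P}
\dim\sP\le mn-\binom\sigma2-\sigma(m-\sigma)\,.
\end{equation}
By \eqref{eq: conditions}, the equation $\langle\Sigma,C\rangle=0$ imposes $m\varepsilon-\binom\sigma2$ conditions on $q$. For a general metric, the set $\sP_q\subset\sP$ of its solutions thus satisfies
\begin{equation}\label{eq: dim Pq}
\dim\sP_q\le\dim\sP-m\varepsilon+\binom\sigma2\le md-\sigma(m-\sigma)\,.
\end{equation}

\smallskip
{\em Step 4: $\sigma=0$.}
If $0<\sigma<m$, our choices on $Z$ give $\dim\sP_q\ge\sigma(\sigma-1)+(m-\sigma)d$. Together with \eqref{eq: dim Pq}, this yields $\sigma(m-d-1)\le0$, contrary to Step 2.

If $\sigma=m$, our choices give $\dim\sP_q\ge md$, so equality holds in \eqref{eq: dim P}. On the other hand, $n=\varepsilon+d\ge m+d\ge3$, and \eqref{eq: tuples} gives $x_1\in T_{x_2}$ and $x_2\in T_{x_1}$. By Lemma \ref{lem: pairs}(2), the pair $(x_1,x_2)$ depends on at most $2n-2$ parameters, whereas \eqref{eq: dim P} allowed $2n-1$. This is a contradiction.

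\smallskip
{\em Step 5: conclusion.}
Now $R=0$, so $V=U\oplus C$ and $T_x=(T_x\cap U)\oplus C\subset\Sigma+C$ for general $x\in Z$. By \eqref{eq: finite}, no hyperplane is tangent to $X$ along $Z$. Hence $\Sigma=U$ and $m=c+d+1$.

Since $\dim\sP_q\ge md$, equality holds in \eqref{eq: dim P}, so $\sP$ dominates $X^m$. As $T(X)=0$, the tangent spaces at $m$ general points of $X$ intersect in dimension at most $\max\{0,n+2-m\}$. This intersection contains a space of dimension $n-d\ge1$. So $m\le d+2$, and $c=1$.

Let $f=f_1$ have degree $e$. Because $\sP$ dominates $X^m$, a general $m$-dimensional subspace $\Sigma\subset V$ occurs as the span of a point of $\sP$. The section $X\cap\PP(\Sigma)$ is then integral of degree $e$, and $\partial_vf$ vanishes on it for all $v$ in the associated space $C$. Since $\partial_vf$ has degree $e-1$, it vanishes on $\Sigma$. So the finite morphism $df\colon\PP(V)\to\PP(V^*)$ maps $\PP(\Sigma)$ onto the linear space $\PP(\Ann C)$, of the same dimension $d+1$.

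The assignment $\Sigma\mapsto\Ann C$ has finite fibers, so $\Ann C$ is a general subspace too. By Bertini's theorem, the preimage of $\PP(\Ann C)$ is integral of degree $(e-1)^\varepsilon$. It must equal $\PP(\Sigma)$, so $e=2$. This contradicts the assumption that $X$ is not a quadric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose a metric transversal to $X$ that satisfies Lemma \ref{lem: BC} and Proposition \ref{prop: no linear}. These requirements do not involve $Z$, and a general metric meets them. Let $Z\subsetneq X$ be irreducible. If $Z$ is a point, then $\varphi$ is an isomorphism. Otherwise all three alternatives of Proposition \ref{prop: alternatives} are excluded. In both cases $\EDD(X|Z)=1$, and \eqref{eq: ci product} gives the degree of $\DL_{X|Z}$.
\end{proof}

\section{Scope of the uniform statement}\label{sec: scope}

\begin{remark}\label{rmk: generic X}
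The requirements in the last proof are constructible in $(f_1,\ldots,f_c,q)$. Indeed, under transversality, the conclusion of Proposition \ref{prop: no linear} says that
\[
\dim\{x\in X\mid L_x\subset U\}<\dim U-c-1
\]
for every subspace $U$ with $c+2\le\dim U\le N$. They are also invariant under $\mathrm{GL}(V)$, which acts transitively on metrics. So Theorem \ref{thm: main} also holds for a fixed metric and a generic complete intersection.

Linear equations cause no difficulty. If $X$ spans a subspace $V'$ on which $q$ is nondegenerate, the cone over the data locus is the product of $(V')^\perp$ with the corresponding cone in $V'$. Neither its degree nor the conditional ED degree changes.
\end{remark}

\begin{remark}
The line in Example \ref{ex: intro} is tangent to $Q$ but not contained in it, since $q(z)=-1$. So \cite[Proposition 8.7]{DGS}, which gives conditional ED degree one for linear subspaces of smooth hypersurfaces, should be read with the hypothesis that $q$ is nondegenerate on the subspace. This is what its proof uses, and it is automatic for real subspaces and a real inner product.
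\end{remark}

One might hope that Theorem \ref{thm: fixed}(2) holds uniformly in $Z$ for every smooth variety other than a quadric. This is false.

\begin{example}
Let $X\subset\PP^N$ be a smooth surface scroll, that is, a $\PP^1$-bundle over a curve whose fibers are embedded as lines. Take any metric transversal to $X$. The discriminant of $q$ on the rulings is a section of a line bundle of positive degree on the base curve. So $q$ is degenerate on some ruling $Z=\PP(\Sigma)$.

For $x\in Z$ we have $L_x\subset\Sigma+\Sigma^\perp\neq V$. By Theorem \ref{thm: fixed}(1), $\DL_{X|Z}$ is a hypersurface, so it is a hyperplane. Moreover $\delta_1(X,Z)=1$, while $\delta_0(X,Z)$ is the degree on $Z$ of the line bundle defining the Gauss map, namely $(K_X+3h)\cdot Z=1$. Hence $\EDD(X|Z)=2$.\hfill$\diamondsuit$
\end{example}

Among smooth complete intersections of dimension at least two, quadrics are the only exceptions to the uniform statement. We do not classify the exceptions among arbitrary varieties. In particular, we do not know whether every exception is covered by lines.

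\end{document}
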